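# The Mackey machine for PI algebras with quantum group symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaudillot-Estrada classified the irreducible covariant representations of an algebraic group acting on an affine variety in characteristic zero: they are induced from the stabilizers of closed orbits. We prove this classification over any field, with the variety replaced by an arbitrary polynomial identity (PI) algebra and the group by any Hopf algebra with enough rank functions. This includes all commutative, PI, noetherian and residually finite-dimensional Hopf algebras. No finite generation is assumed. The main tool is a Fitting ideal for modules over PI algebras. As a consequence, these Hopf algebras are faithfully flat over all their PI Hopf subalgebras.

## 1. Introduction

### 1.1. Setting

Let $k$ be any field. Algebras are nonzero unital $k$-algebras, modules are right modules, and ideals are two-sided. *Affine* means finitely generated as an algebra.

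Let $H$ be a Hopf algebra with antipode $S$. Let $A$ be a right $H$-comodule algebra, with coaction $\rho(a)=a_0\otimes a_1$. An *equivariant module* (relative Hopf module) is an $A$-module and right $H$-comodule $M$ such that $\rho(ma)=m_0a_0\otimes m_1a_1$. For $H=k[G]$ and $A=k[X]$, these are the covariant representations of [GE].

An ideal $J$ is *stable* if $\rho(J)\subset J\otimes H$. Write $V(J)$ for the set of maximal ideals containing $J$. A *closed orbit* is a set $V(J)$ with $J$ a maximal proper stable ideal. Distinct such ideals give disjoint nonempty sets.

For a maximal ideal $\mathfrak m$, put $\bar A=A/\mathfrak m$ and define
$$\varphi_{\mathfrak m}:A\to \bar A\otimes H,\quad a\mapsto \bar a_0\otimes a_1,\qquad C_{\mathfrak m}=(\bar A\otimes H)\big/(\bar A\otimes H)\varphi_{\mathfrak m}(\mathfrak m).$$
The algebra $\bar A$ acts on $C_{\mathfrak m}$ on the left through the first factor and on the right through $\varphi_{\mathfrak m}$. The formulas
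$$\Delta[a\otimes h]=[a\otimes h_1]\otimes_{\bar A}[1\otimes h_2],\qquad \varepsilon[a\otimes h]=a\,\varepsilon(h)$$
make $C_{\mathfrak m}$ an $\bar A$-coring, the *stabilizer* of $\mathfrak m$. If $\bar A=k$, it is a quotient coalgebra of $H$. For a $k$-point $x$ of an affine $G$-scheme, it is the coordinate coalgebra of the scheme-theoretic stabilizer $G_x$.

If $M$ is equivariant, its fibre $M/M\mathfrak m$ is a $C_{\mathfrak m}$-comodule via $\bar m\mapsto\bar m_0\otimes[1\otimes m_1]$. Conversely, a $C_{\mathfrak m}$-comodule $(V,\delta)$ *induces* the equivariant module
$$\operatorname{Ind}_{\mathfrak m}V=\Big\{\textstyle\sum v\otimes h\in V\otimes H:\ \sum\delta(v)\otimes h=\sum v\otimes[1\otimes h_1]\otimes h_2\Big\},$$
with action $(v\otimes h)a=v\bar a_0\otimes ha_1$ and coaction $\mathrm{id}\otimes\Delta$.

A (Sylvester) *rank function* on an algebra $R$ assigns a real number $\operatorname{rk}X\ge0$ to each matrix $X$ over $R$, subject to
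$$\operatorname{rk}0=0,\qquad \operatorname{rk}(XY)\le\min(\operatorname{rk}X,\operatorname{rk}Y),$$
$$\operatorname{rk}(X\oplus Y)=\operatorname{rk}X+\operatorname{rk}Y\le \operatorname{rk}\begin{pmatrix}X&Z\\0&Y\end{pmatrix}.$$
We do not normalize $\operatorname{rk}(1)$. Let $\mathfrak N(R)$ be the ideal of elements on which every rank function vanishes. We say that $R$ *has enough rank functions* if $\mathfrak N(R)$ is locally nilpotent. The following algebras have this property.

- **PI algebras and one-sided noetherian algebras.** Their prime quotients embed in simple artinian rings. Hence $\mathfrak N(R)$ lies in the prime radical, which is locally nilpotent. This covers all affine group schemes.
- **Residually finite-dimensional algebras and subalgebras of division algebras.** Here $\mathfrak N(R)=0$. This covers the finite dual of any Hopf algebra, and therefore locally finite actions of arbitrary Hopf algebras.
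- **Subalgebras of von Neumann algebras with a faithful normal tracial state.** Again $\mathfrak N(R)=0$. This covers all compact quantum groups of Kac type.

### 1.2. Results

**Theorem A.** *Let $H$ be a Hopf algebra with enough rank functions, and let $A$ be an $H$-comodule algebra satisfying a polynomial identity.*

1. *If $J$ is a maximal stable ideal, every nonzero equivariant $A/J$-module is a projective generator over $A/J$.*
2. *For such $J$ and any $\mathfrak m\in V(J)$, the functors $M\mapsto M/M\mathfrak m$ and $\operatorname{Ind}_{\mathfrak m}$ are inverse equivalences between equivariant $A/J$-modules and $C_{\mathfrak m}$-comodules.*
3. *The annihilator of a simple equivariant $A$-module is a maximal stable ideal.*
4. *Choose one point $\mathfrak m$ in each closed orbit, and let $V$ run over the isomorphism classes of simple $C_{\mathfrak m}$-comodules. The modules $\operatorname{Ind}_{\mathfrak m}V$ form a complete list, without repetition, of the simple equivariant $A$-modules.*

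For algebraic groups this takes the form of Mackey's classical analysis, including his obstruction.

**Corollary B.** *Let $k$ be algebraically closed, of any characteristic. Let an affine group scheme $G$ of finite type act on an affine PI algebra $A$. For an irreducible representation $\pi:A\to M_t(k)$, define the group scheme*
$$\widetilde G_\pi=\{(g,u)\in G\times GL_t:\ \pi(g\cdot a)\,u=u\,\pi(a)\text{ for all }a\in A\}.$$
*The simple equivariant modules correspond bijectively to the pairs $(\pi,W)$, taken up to conjugation by $G(k)\times GL_t(k)$, such that*

- *the $G(k)$-orbit of $\ker\pi$ is Zariski closed in $\operatorname{Max}A$;*
- *$W$ is an irreducible representation of $\widetilde G_\pi$ on which the scalars $\mathbb G_m\subset GL_t$ act with weight one.*

For $A=k[X]$ we have $t=1$ and $\widetilde G_\pi=G_x\times\mathbb G_m$. In characteristic zero, this special case is the main theorem of [GE].

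**Corollary C.** *Let $H$ be a Hopf algebra with enough rank functions.*

1. *$H$ is a left and right projective generator over every PI Hopf subalgebra. In particular, every PI Hopf algebra is faithfully flat over all its Hopf subalgebras.*
2. *Suppose $S$ is bijective and $A\subset H$ is a PI right coideal subalgebra. If $H$ is faithfully flat over $A$ on one side, then every nonzero left or right equivariant $A$-module is a projective generator. In particular, $H$ is faithfully flat on both sides.*

### 1.3. Previous work and what is new

Gaudillot-Estrada [GE, Theorem 5] proved the classification for algebraic groups and affine varieties over an algebraically closed field of characteristic zero. The transitive case goes back to Parshall and Scott [PS]. Takeuchi [T] proved the equivalence in Theorem A(2) for coideal subalgebras, *assuming* faithful flatness.

The difficult point is projectivity. Skryabin [S2, Problem 1] asked for which classes of algebras the conclusion of Theorem A(1) holds. The strongest results I know under ring-theoretic hypotheses are his.

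- It holds when $A$ and $H$ are both commutative [S1, §1]. So removing characteristic zero from [GE] would not by itself be new.
- It holds for semilocal $A$, under a weak finiteness condition [S1, Theorem 3.5].
- It holds when $H$ is residually finite-dimensional and $A$ has semilocal localizations over a central subring, for example when $A$ is finite over its centre [S2, Theorem 5.6].
- A Hopf algebra is faithfully flat over its PI Hopf subalgebras if it is residually finite-dimensional **and** is noetherian or has an artinian quotient ring [S3, Theorems 0.1 and 4.1].
- Every Hopf algebra is faithfully flat over semiprime noetherian Hopf subalgebras of finite global dimension, and there is a related result for comodule algebras. Weakly finite Hopf algebras are faithfully flat over commutative Hopf subalgebras. Both statements are in [S5].

Theorem A treats **all** PI algebras, with no condition on the centre, no chain condition and no homological condition. It also does not require $H$ to be residually finite-dimensional. To my knowledge it is new, as is the ring-theoretic Theorem 2.4 behind it.

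Corollary C(1) shows that either of the two hypotheses in [S3] suffices by itself. It also proves, without assuming finite generation, the Hopf subalgebra half of Skryabin's conjecture on affine PI Hopf algebras [S3, Conjecture 0.3]. The bibliography of [HTWZ] announces work in preparation showing that affine PI Hopf algebras are noetherian, which would imply that conjecture. We do not use it. Corollary C(2) answers, in our setting, a question of Masuoka and a left–right symmetry question, both recorded as open in [S4].

The idea of using a Fitting-type ideal at the maximal normalized rank is Skryabin's [S1, S2]. His construction localizes over the centre, which can be too small in a PI algebra (see §6). We replace it by an asymptotic argument that plays the number of generators of $M^a$ against the Amitsur–Levitzki theorem.

## 2. A Fitting ideal for PI algebras

We use the following standard facts about a PI algebra $A$; see [P, R].

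**(P1)** For each prime $P$, inverting the nonzero central elements of $A/P$ gives a central simple algebra $Q(A/P)$. It satisfies the multilinear identities of $A$, and its degree is bounded by a number $d$ depending only on an identity of $A$. In particular, prime PI algebras have no nonzero nil ideals, so nil ideals of $A$ lie in the prime radical $\operatorname{Nil}A$.

**(P2)** Primitive ideals of $A$ are maximal. Hence a map to a finitely generated module is onto if it is onto modulo every maximal ideal.

**(P3)** A central simple algebra satisfies the standard identity $s_{2q}$ if and only if its degree is at most $q$.

**(P4)** Suppose $A$ is affine. Then $A$ has the ascending chain condition on primes, and its simple quotients are finite-dimensional. Every proper ideal $J$ contains a finite product of primes containing $J$. The last statement uses the Razmyslov–Kemer–Braun theorem [B].

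For a finitely generated $A$-module $M$, put
$$r_P(M)=\frac{\operatorname{length}\big(M\otimes_AQ(A/P)\big)}{\operatorname{length}Q(A/P)}\in\tfrac1{d!}\mathbb Z,\qquad r(M)=\max_{P\text{ prime}} r_P(M).$$
Call $M$ an *$r$-bundle* if it is projective and $r_P(M)=r$ for all primes $P$.

The first lemma is an asymptotic form of the Forster–Swan theorem; compare Warfield [W].

**Lemma 2.1.** *If $s>r(M)$, there is a surjection $A^n\to M^a$ with $a\ge1$ and $n<sa$.*

*Proof.* Call a subset $Y\subset\operatorname{Max}A$ *good* if some map $A^n\to M^a$ with $n<sa$ is onto modulo every $\mathfrak m\in Y$.

The union of two good sets is good. Indeed, by taking direct sums and padding with zero maps, we may assume that the two witnesses $u,v:A^n\to M^a$ have the same $n$ and $a$. Consider
$$(A^n)^{b+1}\to(M^a)^b,\qquad (x_0,\dots,x_b)\mapsto(ux_i+vx_{i-1})_{1\le i\le b}.$$
If $u$ is onto modulo $\mathfrak m$, so is this map: set $x_0=0$ and solve successively for $x_1,\dots,x_b$. If $v$ is onto modulo $\mathfrak m$, set $x_b=0$ and solve in the opposite order. For large $b$ we have $n(b+1)<sab$.

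By (P2), it suffices to show that $\operatorname{Max}A$ is good. Suppose not. If $u$ witnesses that $V(I)$ is good, then $M^a=u(A^n)+M^aI$, and this equality involves only finitely many elements of $I$. Zorn's lemma therefore gives an ideal $P$ maximal among those with $V(P)$ not good. It is proper, since the empty set is good. It is prime, since $V(II')=V(I)\cup V(I')$.

Put $Q=Q(A/P)$, $a=\operatorname{length}Q$ and $n=a\,r_P(M)<sa$. Then $(M\otimes_AQ)^a\cong Q^n$. Clearing central denominators gives a map $u:A^n\to M^a$ whose cokernel modulo $P$ is killed by a nonzero central element $z\in A/P$. Thus $u$ is onto modulo every maximal ideal of $A/P$ not containing $z$. The maximal ideals containing $z$ form a good set, by the maximality of $P$. Hence $V(P)$ is good, a contradiction. ∎

We record three consequences, for a homomorphism $A\to R$ of PI algebras.

**(F1)** $r(M\otimes_AR)\le r(M)$. This is immediate from Lemma 2.1.

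**(F2)** If $M$ is an $r$-bundle, so is $M\otimes_AR$. Apply (F1) to $M$ and to a complement of $M$ in a free module.

**(F3)** If $r(M)\le r$, every surjection from $M$ onto an $r$-bundle is bijective. Indeed, its kernel is a finitely generated direct summand of rank zero at every maximal ideal, so it vanishes by (P2).

The next lemma is the key step. It assumes no flatness of $R$ over $A$.

**Lemma 2.2.** *Let $A\subset R$ be PI algebras, and let $M$ be a finitely generated $A$-module with $r(M)\le r$. If $M\otimes_AR$ maps onto an $r$-bundle over $R$, then $M$ is an $r$-bundle over $A$.*

*Proof.* By (F1) and (F3), $M\otimes_AR$ is an $r$-bundle. Let $d$ be the degree bound (P1) for $R$, and fix $0<\epsilon<1/d$. By Lemma 2.1 there is an exact sequence
$$0\to K\to A^n\to M^a\to0,\qquad c:=n-ra<\epsilon a.$$
The kernel $KR$ of $R^n\to(M\otimes_AR)^a$ is a direct summand $eR^n$, with $e$ idempotent, and is a $c$-bundle. After replacing the sequence by a direct sum of copies of itself, we can choose an integer $q\ge1$ with
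$$cd\le q<\epsilon da<a.$$

Call an algebra *small* if the ideal generated by the values of $s_{2q}$ is nil. Smallness passes to subalgebras and quotients.

The ring $\operatorname{End}_R(KR)=eM_n(R)e$ is small. Indeed, for each prime $P$ of $R$ it maps to the endomorphism ring of $KR\otimes_RQ(R/P)$, which is zero or central simple of degree at most $cd$. By (P3), all values of $s_{2q}$ lie in the common kernel of these maps. That kernel lies in the nil ideal $M_n(\operatorname{Nil}R)$.

Let $E=\{f\in M_n(A):fK\subset K\}$, and let $\bar E$ be its quotient by $\{f:fK=0\}$. Then $\bar E$ embeds in $\operatorname{End}_R(KR)$, so it is small.

*Projectivity.* Let $\Lambda$ be $\operatorname{End}_A(M)$ modulo the maps that factor through a free module. Every endomorphism of $M^a$ lifts to an element of $E$. If $fK=0$, the endomorphism of $M^a$ induced by $f$ factors through $A^n$. Hence $M_a(\Lambda)$ is a quotient of $\bar E$ and is small.

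If $\Lambda\ne0$, the subalgebra $M_a(k)$ is small, so it satisfies $s_{2q}$. This contradicts $q<a$. Thus $\Lambda=0$, and $M$ is projective.

*Constant rank.* Now $K$ is a direct summand of $A^n$, so $\bar E=\operatorname{End}_A(K)$. For a prime $P$ of $A$, its quotient $\operatorname{End}_{A/P}(K/KP)$ is zero or prime. Being small, this quotient satisfies $s_{2q}$. So does its central localization, which has degree $r_P(K)\deg Q(A/P)$. Therefore $r_P(K)\le q$, and
$$r\ge r_P(M)=\frac{n-r_P(K)}a\ge r-\epsilon d.$$
Let $\epsilon\to0$. ∎

**Corollary 2.3.** *If $r_P(M)=r(M)$, then $M/MP$ is an $r(M)$-bundle over $A/P$. Consequently, a finitely generated projective module of rank $r$ at every maximal ideal is an $r$-bundle.*

*Proof.* Apply Lemma 2.2 to $A/P\subset Q(A/P)$. It follows that $r(M)$ is always attained at a maximal ideal. Apply this to the given projective module and to a complement in a free module. ∎

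**Theorem 2.4.** *Let $M$ be a finitely generated module over a PI algebra $A$, and let $r=r(M)$. There is a proper ideal $I(M)$ such that, for every homomorphism $\varphi:A\to R$ to a PI algebra,*
$$M\otimes_AR\text{ is an }r\text{-bundle}\iff\varphi(I(M))=0.$$

*Proof.* Let $\mathcal J$ be the set of proper ideals $J$ such that $M/MJ$ is an $r$-bundle over $A/J$. It is nonempty by Corollary 2.3. Let $I(M)$ be the intersection of its members.

If $M\otimes_AR$ is an $r$-bundle, then $\ker\varphi\in\mathcal J$ by Lemma 2.2. For the converse it suffices, by (F2), to prove that $I(M)\in\mathcal J$.

Consider the PI algebra $B=\prod_{J\in\mathcal J}A/J$ and the $B$-module $T=\prod_JM/MJ$. Fix $n$ generators of $M$ and split each surjection $(A/J)^n\to M/MJ$. This identifies $T$ with $eB^n$ for an idempotent $e=(e_J)$, and the generators map to the columns of $e$. So $T$ is a projective quotient of $M\otimes_AB$, and $r(T)\le r$.

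Let $\Pi=\prod Q(A/P)$, where the product runs over pairs $(J,P)$ with $J\in\mathcal J$ and $P\supset J$ prime. This is a PI algebra. The kernel of $B\to\Pi$ is $N=\prod_J\operatorname{Nil}(A/J)$. It lies in the Jacobson radical of $B$, since $1+N$ consists of units.

Choose $b\ge1$ with $br\in\mathbb Z$. Factor by factor, we get
$$(T\otimes_B\Pi)^b=(e\Pi^n)^b\cong\Pi^{br}.$$
By Lemma 2.2 for $B/N\subset\Pi$, the module $T/TN$ is an $r$-bundle. So $T$ has rank $r$ at every maximal ideal of $B$, and it is an $r$-bundle by Corollary 2.3. Finally, Lemma 2.2 for $A/I(M)\subset B$ gives $I(M)\in\mathcal J$. ∎

**Lemma 2.5.** *In the situation of Theorem 2.4, let $B$ be a quotient of $A$ in which the image $\bar I$ of $I(M)$ is nil. Then $M\otimes_AB\cong eB^n/K$, where $e$ is idempotent, $eB^n$ is an $r$-bundle, and the coordinates of the elements of $K$ generate the ideal $\bar I$.*

*Proof.* The ideal $\bar I$ lies in $\operatorname{Nil}B$, so idempotent matrices lift modulo $\bar I$. Lift the $r$-bundle $M\otimes_AB/\bar I$ to $T=eB^n$. This is an $r$-bundle, since every prime contains $\bar I$. By projectivity and Nakayama's lemma, there is a surjection $T\to M\otimes_AB$ with kernel $K\subset T\bar I$.

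Let $\mathfrak c\subset\bar I$ be the ideal generated by the coordinates of the elements of $K$. Then $K=eK\subset T\mathfrak c$, so $M\otimes_AB/\mathfrak c\cong T/T\mathfrak c$ is an $r$-bundle. Theorem 2.4 gives $\bar I\subset\mathfrak c$. ∎

## 3. Rank functions

We now extend the vanishing of $I(M)$ to targets that need not be PI. Throughout this section, $A$ is an **affine** PI algebra, $M$ is finitely generated, $r=r(M)$ and $I=I(M)$. The formalism of rank functions is due to Malcolmson and Schofield [Sc].

### 3.1. Dimension

Fix a rank function $\operatorname{rk}$. Its null elements form an ideal, and it descends to the quotient by any ideal on which it vanishes.

For a submodule $K\subset A^n$, let $\operatorname{rk}K$ be the supremum of the ranks of matrices with columns in $K$. Put
$$\dim(A^n/K)=n\operatorname{rk}(1)-\operatorname{rk}K.$$
The axioms give $\operatorname{rk}(K\oplus K')=\operatorname{rk}K+\operatorname{rk}K'$. Adding a redundant generator replaces $K$, after a change of basis, by $K\oplus A$. So $\dim$ depends only on the module, and it is additive on direct sums. These definitions make sense over any algebra. If $\operatorname{rk}$ is pulled back along $A\to R$, then $\dim M=\dim(M\otimes_AR)$.

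Lemma 2.1 gives, for every finitely generated module $N$ over a PI algebra,
$$\dim N\le r(N)\operatorname{rk}(1).\tag{1}$$
Call $\operatorname{rk}$ *tight* if $\dim M=r\operatorname{rk}(1)$.

**Lemma 3.1.** *If $\operatorname{rk}$ is tight and $\operatorname{rk}'$ is a rank function with $\operatorname{rk}'\le\operatorname{rk}$, then $\operatorname{rk}'$ is tight.*

*Proof.* Let $K$ be the kernel of a surjection $A^n\to M^a$. Then $n\ge ra$ and $\operatorname{rk}'K\le\operatorname{rk}K=(n-ra)\operatorname{rk}(1)$. Hence
$$\dim'M\ge r\operatorname{rk}'(1)-(n/a-r)\operatorname{rk}(1).$$
By Lemma 2.1 we can let $n/a\to r$. The reverse inequality is (1). ∎

### 3.2. Reduction modulo an ideal

Row and column operations give the Frobenius inequality
$$\operatorname{rk}(VW)+\operatorname{rk}(UV)\le\operatorname{rk}\begin{pmatrix}VW&V\\0&UV\end{pmatrix}=\operatorname{rk}V+\operatorname{rk}(UVW).$$
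For matrices $X,Y$ with the same number of rows, put $\operatorname{rk}(X\mid Y)=\operatorname{rk}(X\ \ Y)-\operatorname{rk}Y$. Taking $V=(X\ \ Y)$ and $W=\binom01$ gives
$$\operatorname{rk}(UX\mid UY)\le\operatorname{rk}(X\mid Y).\tag{2}$$
Apply (2) to $\binom X0$, $Y\oplus1$ and $U=(1\ \ Y')$. This shows that $\operatorname{rk}(X\mid Y)$ does not increase when columns $Y'$ are adjoined to $Y$.

For an ideal $J$, define
$$\operatorname{rk}^J(X)=\inf_Y\operatorname{rk}(X\mid Y),\qquad {}^J\!\operatorname{rk}(X)=\inf_Z\Big(\operatorname{rk}\tbinom XZ-\operatorname{rk}Z\Big),$$
where $Y$ and $Z$ have entries in $J$.

The function $\operatorname{rk}^J$ is a rank function. The product axiom follows from (2) and from $\operatorname{rk}(XW\mid Y)\le\operatorname{rk}(X\mid Y)$. For the block axioms, note that the columns of $\binom{Y_1}{Y_2}$ lie in the column span of $Y_1\oplus Y_2$. So the infimum may be taken over block diagonal $Y$, and then the block axioms are inherited from $\operatorname{rk}$.

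Transposition identifies rank functions on $A$ and on $A^{\mathrm{op}}$, so ${}^J\!\operatorname{rk}$ is also a rank function. Both functions vanish on $J$ and are at most $\operatorname{rk}$. By Lemma 3.1, both are tight if $\operatorname{rk}$ is.

### 3.3. Vanishing of the Fitting ideal

**Proposition 3.2.** *Every tight rank function vanishes on $I$.*

*Proof.* Call an ideal $J$ *sufficient* if every tight rank function that vanishes on $J$ also vanishes on $I$. Any ideal containing a sufficient ideal is sufficient. We must show that $0$ is sufficient.

*Step 1: $I^2$ is sufficient.* Let $\operatorname{rk}$ be tight and factor through $B=A/I^2$. Write $M\otimes_AB=eB^n/K$ as in Lemma 2.5. If $X$ has columns in $K$, then
$$\tbinom{1-e}{e}\,(1-e\ \ \ X)=(1-e)\oplus X.$$
So the full relation module $(1-e)B^n+K$ has rank at least $\operatorname{rk}(1-e)+\operatorname{rk}K$. Using (1), we get
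$$r\operatorname{rk}(1)=\dim M\le\dim(eB^n)-\operatorname{rk}K\le r\operatorname{rk}(1)-\operatorname{rk}K.$$
Hence $\operatorname{rk}K=0$. The coordinates of the elements of $K$ are therefore null, and they generate $I/I^2$.

*Step 2: if $J_1$ and $J_2$ are sufficient, so is $J_1J_2$.* Let $\operatorname{rk}$ be tight and vanish on $J_1J_2$. Take $x_1,x_2\in I$ and $\epsilon>0$. We have ${}^{J_1}\!\operatorname{rk}(x_1)=\operatorname{rk}^{J_2}(x_2)=0$. So there are a column $Z$ over $J_1$ and a row $Y$ over $J_2$ with
$$\operatorname{rk}\tbinom{x_1}{Z}-\operatorname{rk}Z<\epsilon,\qquad \operatorname{rk}(x_2\mid Y)<\epsilon.$$
Since $\operatorname{rk}(ZY)=0$, the transpose of (2) gives $\operatorname{rk}(x_1Y)<\epsilon$. Then (2) gives
$$\operatorname{rk}(x_1x_2)\le\operatorname{rk}(x_1x_2\mid x_1Y)+\operatorname{rk}(x_1Y)<2\epsilon.$$
Thus $\operatorname{rk}$ vanishes on $I^2$, and Step 1 applies.

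*Step 3: every prime is sufficient.* Otherwise, by (P4), choose a prime $P$ maximal among those that are not. By (P4) and Step 2, every ideal strictly containing $P$ is sufficient. Also $I\not\subset P$, so $r_P(M)<r$ by Theorem 2.4.

Let $\operatorname{rk}$ be tight and factor through $A/P$. Define
$$\operatorname{rk}_\infty(X)=\inf_z\operatorname{rk}(zX),$$
where $z$ runs over the nonzero central elements of $A/P$. This is a limit along the divisibility order, so it is a rank function. It is at most $\operatorname{rk}$, so it is tight.

The function $\operatorname{rk}_\infty$ is unchanged when $X$ is multiplied by any such $z$. It therefore extends to $Q=Q(A/P)$ by clearing denominators. Since $(M\otimes_AQ)^a\cong Q^{a\,r_P(M)}$ for suitable $a$, we obtain
$$r\operatorname{rk}_\infty(1)=\dim_\infty M=r_P(M)\operatorname{rk}_\infty(1).$$
Hence $\inf_z\operatorname{rk}(z)=\operatorname{rk}_\infty(1)=0$.

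Given $z$, let $J\supsetneq P$ be the preimage of $z(A/P)$. It is sufficient, so $\operatorname{rk}^J$ vanishes on $I$. Every row over $J$ has rank at most $\operatorname{rk}(z)$. Thus, for $x\in I$,
$$\operatorname{rk}(x)\le\operatorname{rk}^J(x)+\operatorname{rk}(z)=\operatorname{rk}(z).$$
Taking the infimum over $z$ gives $\operatorname{rk}(x)=0$. So $P$ is sufficient, a contradiction.

By (P4), the zero ideal is a product of primes. Steps 2 and 3 finish the proof. ∎

**Proposition 3.3.** *Let $\varphi:A\to R$ be a homomorphism to an algebra with enough rank functions. If $(M\otimes_AR)^b\cong R^{br}$ for some $b\ge1$ with $br\in\mathbb Z$, then $\varphi(I)=0$.*

*Proof.* Every rank function on $R$ pulls back to a tight one. So $\varphi(I)\subset\mathfrak N(R)$ by Proposition 3.2. In particular, Lemma 2.5 applies to $B=\varphi(A)$, and gives $M\otimes_AR\cong eR^n/KR$.

This module is projective, so $KR=fR^n$ for an idempotent matrix $f$. The entries of $f$ lie in the locally nilpotent ideal $\mathfrak N(R)$, so $f$ is nilpotent and hence zero. Thus $K=0$, and $\varphi(I)=0$ by Lemma 2.5. ∎

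## 4. Proof of Theorem A

Let $H$ and $A$ be as in Theorem A. Every element of an equivariant module lies in a finite-dimensional subcomodule $W$. It therefore lies in the equivariant submodule $WA$, which is finitely generated over $A$.

We use the standard isomorphism of right $A\otimes H$-modules
$$\theta:M\otimes_{A,\rho}(A\otimes H)\to M\otimes H,\qquad m\otimes x\mapsto\rho(m)x.\tag{3}$$
Its inverse is $\theta'(m\otimes h)=m_0\otimes(1\otimes S(m_1)h)$. Indeed, $\theta\theta'=\mathrm{id}$ is the antipode axiom, and
$$\theta'\theta\big(m\otimes(a\otimes h)\big)=ma_0\otimes\big(1\otimes S(a_1)h\big)=m\otimes\big(a_0\otimes a_1S(a_2)h\big)=m\otimes(a\otimes h).$$

**Proposition 4.1.** *Let $M$ be a finitely generated equivariant module and let $r=r(M)$. There is a proper stable ideal $J$ such that $M/MJ$ is an $r$-bundle over $A/J$.*

*Proof.* **The affine case.** Suppose $A$ is affine. Choose a maximal ideal $\mathfrak m\supset I(M)$, and put $\bar A=A/\mathfrak m$. Then $(M/M\mathfrak m)^b\cong\bar A^{br}$ for suitable $b$.

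By (P4), the algebra $R=\bar A\otimes H$ embeds in some $M_t(H)$. Rank functions on $H$ give rank functions on $R$, so $\mathfrak N(R)\subset M_t(\mathfrak N(H))$. Hence $R$ has enough rank functions.

Tensoring (3) with $R$ over $A\otimes H$ gives
$$M\otimes_{A,\varphi_{\mathfrak m}}R\cong(M/M\mathfrak m)\otimes H.$$
The direct sum of $b$ copies of this module is isomorphic to $R^{br}$. By Proposition 3.3, $I(M)$ is contained in $J=\ker\varphi_{\mathfrak m}$. This ideal is proper. It is stable because $\varphi_{\mathfrak m}$ is a comodule map. Theorem 2.4 now gives the claim.

**The general case.** The algebra $A$ is the directed union of its affine comodule subalgebras $B$. Fix a finite-dimensional subcomodule $W$ generating $M$, and put $M_B=WB$.

Let $d$ be the bound in (P1) for an identity of $A$. It applies to every $B$. Choose $n$ generators of $M^a$ with $n/a<r+1/d!$. For all large $B$, they lie in $M_B^a$ and generate it over $B$. Since ranks lie in $\frac1{d!}\mathbb Z$, we get $r(M_B)\le r$. Equality holds by (F1), because $M_B\otimes_BA$ maps onto $M$. From now on consider only such $B$.

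Let $J_B$ be the smallest stable ideal of $B$ containing $I(M_B)$. It is proper by the affine case. For $B\subset B'$, the surjection
$$M_B\otimes_B(B'/J_{B'})\to M_{B'}/M_{B'}J_{B'}$$
is an isomorphism by (F1) and (F3). Theorem 2.4 gives $I(M_B)\subset J_{B'}\cap B$. As this intersection is stable, $J_B\subset J_{B'}$.

Therefore $J=\bigcup_BJ_B$ is a proper stable ideal of $A$, and
$$M/MJ=\varinjlim_B\,M_B\otimes_B(A/J).$$
Each term is an $r$-bundle. The transition maps are surjective, hence bijective by (F3). So $M/MJ$ is an $r$-bundle. ∎

Note that an $r$-bundle $T$ with $r>0$ is a generator, and in particular faithful. Indeed, its trace ideal $\tau$ satisfies $T\tau=T$, so $\tau$ lies in no maximal ideal.

**Proof of (1).** Replace $A$ by $A/J$, so that $0$ is the only proper stable ideal. By Proposition 4.1, every nonzero finitely generated equivariant module is an $r$-bundle for some $r$, and $r>0$ by (P2).

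An arbitrary equivariant module is the union of a continuous well-ordered chain of equivariant submodules, starting at $0$, with nonzero finitely generated successive quotients. These quotients are projective generators. The underlying $A$-module is therefore their direct sum.

**Proof of (2).** Let $F(M)=M/M\mathfrak m$, as a functor from equivariant $A/J$-modules to $\bar A$-modules. By (1), short exact sequences of equivariant modules split over $A/J$, and $F(M)\ne0$ whenever $M\ne0$. So $F$ is exact and reflects isomorphisms.

The functor $F$ has the right adjoint $V\mapsto V\otimes H$, with the action and coaction given in §1.1. Under this adjunction an $A$-linear map $f:M\to V$ corresponds to $(f\otimes\mathrm{id})\rho$. The inverse correspondence is composition with $\mathrm{id}\otimes\varepsilon$.

The resulting comonad is
$$V\mapsto(V\otimes H)/(V\otimes H)\mathfrak m=V\otimes_{\bar A}C_{\mathfrak m}.$$
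Its comultiplication and counit are those given in §1.1, and its coalgebras are the $C_{\mathfrak m}$-comodules.

We apply the dual of Beck's theorem [M, VI.7]. It states that an exact functor between abelian categories which reflects isomorphisms and has a right adjoint induces an equivalence with the coalgebras of its comonad. The inverse equivalence is the equalizer that defines $\operatorname{Ind}_{\mathfrak m}$.

**Proof of (3).** A simple equivariant module $M$ is finitely generated, and $r=r(M)>0$. Take $J$ as in Proposition 4.1. The equivariant submodule $MJ$ is proper, so it is zero. Thus $M$ is an $r$-bundle over $A/J$, and its annihilator is exactly $J$.

If $J'\supset J$ is a proper stable ideal, then $M/MJ'\ne0$ by (F2). Hence $MJ'=0$, and $J'=J$.

**Proof of (4).** By (3), each simple equivariant module is killed by exactly one maximal stable ideal. Now apply (2). ∎

## 5. Proofs of the corollaries

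**Proof of Corollary B.** Put $H=k[G]$ and $g\cdot a=a_0\,a_1(g)$. By (P4), the maximal ideals of $A$ are the kernels of the irreducible representations $\pi:A\to M_t(k)$. Let $L$ be the module of row vectors for $\pi$.

For another irreducible representation $\pi'$, of size $t'$, put
$$D_{\pi,\pi'}=(L\otimes H)\otimes_{A,\pi'}k^{t'}.$$
This is a finitely generated $H$-module. Its fibre at $g\in G(k)$ is dual to the space of matrices $u$ satisfying $\pi(g\cdot a)u=u\pi'(a)$ for all $a$. By Schur's lemma, this space has dimension at most one, and its nonzero elements are invertible.

*Orbits.* Suppose $\pi$ and $\pi'$ kill the same maximal stable ideal $J$. Theorem A(1), applied to $L\otimes H$, gives $D_{\pi,\pi'}\ne0$. Some fibre is then nonzero, so $\pi\circ g\cong\pi'$ for some $g\in G(k)$. Thus $V(J)$ is a single Zariski closed $G(k)$-orbit.

Conversely, suppose $O=G(k)\mathfrak m$ is closed. Then $O=V(\mathfrak a)$, where $\mathfrak a=\bigcap_g g\mathfrak m$. By the Nullstellensatz, $\varphi_{\mathfrak m}(\mathfrak a)\subset M_t(\operatorname{Nil}H)$. So a power of $\mathfrak a$ lies in the proper stable ideal $\ker\varphi_{\mathfrak m}$. For a maximal stable ideal $J\supset\ker\varphi_{\mathfrak m}$ we get $V(J)\subset O$, and hence $V(J)=O$.

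*Stabilizers.* Let $\mathfrak m=\ker\pi$ and $D=D_{\pi,\pi}$. The Morita equivalence $V\mapsto V\otimes_{\bar A}k^t$ identifies $C_{\mathfrak m}$-comodules with comodules over the $k$-coalgebra $D$, where
$$\Delta[\ell\otimes h\otimes\xi]=\sum_i[\ell\otimes h_1\otimes e_i]\otimes[e_i^{\mathsf T}\otimes h_2\otimes\xi].$$
Send $[\ell\otimes h\otimes\xi]$ to the function $(g,u)\mapsto h(g)\,\ell u\xi$. This is a coalgebra map from $D$ to the weight one part of $k[\widetilde G_\pi]$. We claim that it is bijective.

The equations $\pi(g\cdot a)u=u\pi(a)$ are linear in $u$, and cut out $\operatorname{Spec}\operatorname{Sym}_HD$ inside $G\times M_t$. In this scheme, the open subsets $u\ne0$ and $\det u\ne0$ have the same $k$-points, so they coincide. Hence $\widetilde G_\pi$ is the complement of the zero section.

By Nakayama's lemma, $D$ is locally cyclic. Over an open set where $D_f\cong H_f/\mathfrak b$, the complement of the zero section is $\operatorname{Spec}(H_f/\mathfrak b)[x^{\pm1}]$. The weight one part of its coordinate ring is $D_f$. This proves the claim, so $D$-comodules are exactly the weight one representations of $\widetilde G_\pi$.

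Finally, the representation attached to $M$ at $\pi$ is $M\otimes_{A,\pi}k^t$. For $(g,u)\in G(k)\times GL_t(k)$, the map $m\otimes\xi\mapsto gm\otimes u\xi$ identifies its conjugate with the representation attached to $M$ at the conjugate of $\pi$. Theorem A(4) now gives the stated bijection. ∎

**Proof of Corollary C.** Let $A\subset H$ be a right coideal subalgebra, and let $J\ne0$ be a stable ideal of $A$. Since $x=\varepsilon(x_1)x_2$ for all $x\in J$, some $x\in J$ has $\varepsilon(x)=1$.

(1) If $A$ is a Hopf subalgebra, then $\Delta(J)\subset J\otimes A$, so $1=x_1S(x_2)\in J$. Thus $0$ is a maximal stable ideal, and Theorem A(1) applies to the equivariant module $H$. For the other side use $H^{\mathrm{op,cop}}$, which has enough rank functions by transposition.

(2) We have $1=x_1S(x_2)\in JH$ and $1=S^{-1}(x_2)x_1\in HJ$. Faithful flatness on either side therefore forces $J=A$. Apply Theorem A(1) to $A\subset H$ and to $A^{\mathrm{op}}\subset H^{\mathrm{op}}$. ∎

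## 6. Remarks on the hypotheses

**Central localization does not reach all cases.** In characteristic zero, let $H$ be generated by $x,y,g$ with
$$xy-yx=y,\qquad y^2=0,\qquad g^2=1,\qquad gx=xg,\qquad gy=-yg.$$
Take $x$ primitive, $g$ grouplike and $\Delta y=y\otimes1+g\otimes y$. This Hopf algebra is PI, since $(y)^2=0$ and $H/(y)$ is commutative. As a comodule algebra over itself, it has no nonzero proper stable ideal. Commuting an element with $x$ and $y$ shows that its centre is $k$. Since it has infinitely many maximal ideals, it does not have semilocal central localizations.

**The PI hypothesis cannot be dropped.** Let $SL_2(\mathbb C)$ act by the adjoint action on $B=U(\mathfrak{sl}_2)/(\Omega)$, where $\Omega$ is the Casimir element. This is a domain whose only nonzero proper ideal is the augmentation ideal $B^+$. Stable right ideals are two-sided, so $B^+$ is a simple equivariant module. Its annihilator is $0$, which is not a maximal stable ideal. Thus parts (3) and (4) of Theorem A fail.

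**Some hypothesis on $H$ is needed.** Every nonsemisimple finite-dimensional Hopf algebra is a Hopf subalgebra of a Hopf algebra that is not flat over it [S5, Theorem 0.1]. So Theorem A(1) fails for general $H$. I do not know whether weak finiteness of $H$ suffices. Flatness over arbitrary coideal subalgebras, the other half of [S3, Conjecture 0.3], is not claimed here.
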